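# A short proof of the crystalline Landauer–Büttiker formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bruneau, Jakšić, Last and Pillet derived the Thouless conductance formula by computing the weak limit of the transmittance of a long periodic sample placed between arbitrary reservoirs. Their proof finds the transmittance explicitly from transfer matrices and then averages its oscillations. We prove the same theorem without computing the transmittance. The reflection amplitude converges weakly to that of the half-infinite crystal. Its squared distance from this limit is a fixed multiple of the transmittance, and expanding the square gives the formula.

## 1. The theorem

Let $J_x\neq0$ and $\lambda_x$ be real $L$-periodic sequences, and put $\kappa_S=J_0=J_L$. The crystal is the operator
$$(Hu)(x)=J_xu(x+1)+J_{x-1}u(x-1)+\lambda_xu(x)$$
on $\ell^2(\mathbb Z)$, with spectrum $\sigma$. Let $H_n$, $H_+$ and $H_-$ be its Dirichlet restrictions to $\{1,\dots,n\}$, $\{x\ge1\}$ and $\{x\le0\}$.

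The reservoirs are arbitrary, possibly unbounded, self-adjoint operators $h_l,h_r$ with unit vectors $\chi_l,\chi_r$. Fix a real $\kappa\ne0$ and write $n=NL$. The sample of $N$ cells coupled to the reservoirs has Hamiltonian
$$h^{(N)}=h_l\oplus H_n\oplus h_r+\kappa\big(|\chi_l\rangle\langle\delta_1|+|\delta_1\rangle\langle\chi_l|+|\chi_r\rangle\langle\delta_n|+|\delta_n\rangle\langle\chi_r|\big).$$

For $z$ in the upper half-plane $\mathbb C_+$, set
$$
\begin{aligned}
a&=\kappa^2\langle\chi_l,(h_l-z)^{-1}\chi_l\rangle, & m_l&=\langle\delta_0,(H_--z)^{-1}\delta_0\rangle, & \alpha&=\kappa_S^2m_l,\\
b&=\kappa^2\langle\chi_r,(h_r-z)^{-1}\chi_r\rangle, & m_r&=\langle\delta_1,(H_+-z)^{-1}\delta_1\rangle, & \beta&=\kappa_S^2m_r.
\end{aligned}
$$
These are Herglotz functions, that is, analytic maps $\mathbb C_+\to\mathbb C_+$. Every matrix element of a resolvent has a finite boundary value at $z=E+i0$ for almost every $E\in\mathbb R$. We use the same symbols for boundary values, and statements at real energies are understood almost everywhere.

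The transmittance is
$$T_N(E)=4\operatorname{Im}a\,\operatorname{Im}b\;\big|\langle\delta_1,(h^{(N)}-E-i0)^{-1}\delta_n\rangle\big|^2 .$$
It vanishes outside $\Sigma=\{E:\operatorname{Im}a>0,\ \operatorname{Im}b>0\}$. Define
$$q(\zeta,\xi)=\frac{|\zeta-\xi|^2}{4\operatorname{Im}\zeta\,\operatorname{Im}\xi},\qquad
T_\infty=\begin{cases}\big(1+q(a,\alpha)+q(b,\beta)\big)^{-1}&\text{on }\Sigma\cap\sigma,\\[2pt] 0&\text{elsewhere.}\end{cases}$$

**Theorem** (Bruneau–Jakšić–Last–Pillet [1, Theorem 2.1]). *For every $f\in L^1(\mathbb R)$,*
$$\lim_{N\to\infty}\int T_N(E)f(E)\,dE=\int T_\infty(E)f(E)\,dE .$$

## 2. Previous work and what is new

The only earlier proof I know is the one in [1, §3]. The later accounts [3, 4] quote the result from there. That proof has five stages:

1. It expresses the coupled Green matrix through that of the isolated sample, and the latter through the transfer matrix, building on [5].
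2. It diagonalizes the one-period transfer matrix, with separate conventions in bands and gaps, and obtains an explicit formula for $T_N$.
3. It proves decay in the gaps by showing that the growing exponential has a nonzero coefficient.
4. It identifies the eigenvectors with $m$-functions and expands $T_N$ in a Fourier series in the Bloch phase.
5. It obtains uniform convergence of the series on sets that avoid the band edges, and then applies monotonicity of the phase and the Riemann–Lebesgue lemma.

**The new proof** uses no transfer matrices, Bloch phase or oscillatory integrals, and no explicit formula for $T_N$. Let $r_N$ and $r$ be the reflection amplitudes of the finite sample and the half-infinite crystal, and let $t=1-|r|^2$. Since $T_N=1-|r_N|^2$, the quantity
$$T_N+|r_N-r|^2$$
is a real-affine function of $r_N$. Weak convergence of $r_N$ to $r$ therefore makes it converge weakly to $t$. In the gaps $t=0$. In the bands the resolvent identity gives
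$$|r_N-r|^2=q(b,\beta)\,t\,T_N .$$
So this one limit determines the limit of $T_N$ in both cases. The argument also gives a statement for non-periodic samples (Section 5).

Several ingredients are known. Weak convergence of the reflection amplitude was proved by Molchanov and Vainberg [6] for truncated periodic Schrödinger operators with free leads. The lemma below is an elementary instance of a principle familiar from the value distribution theory of Breimesser and Pearson; see Remling [7, §2]. Eliminating the reservoirs is the usual Schur complement, and the definition of $r_N$ is the Fisher–Lee relation [8]. The contribution here is to recover the quadratic quantity $T_N$ from the weak limit of $r_N$ alone.

## 3. Two standard facts

The first is the textbook fact that a periodic Jacobi matrix is reflectionless on its spectrum [9, Chapter 5]:
$$\operatorname{Im}m_r=0\ \text{ off }\sigma,\qquad\qquad \operatorname{Im}m_r>0\ \text{ and }\ 1/m_r=\bar\alpha\ \text{ on }\sigma. \tag{P}$$
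It involves neither the reservoirs nor $N$, and it is also an input to [1]. A short proof is given in the Appendix.

For bounded measurable functions, write $\varphi_N\rightharpoonup\varphi$ on $S$ if $\int_S\varphi_Nf\to\int_S\varphi f$ for all $f\in L^1(S)$. This convergence is preserved by complex conjugation and by multiplication by a fixed bounded function.

**Lemma.** *Let $g_N$ and $g$ be Herglotz functions with $g_N\to g$ pointwise on $\mathbb C_+$. If $|g_N|,|g|\le C$ on a measurable set $S\subset\mathbb R$, then $g_N\rightharpoonup g$ on $S$.*

*Proof.* For $\varepsilon>0$ let $g^\varepsilon=g/(1-i\varepsilon g)$. Since $|1-i\varepsilon g|\ge\max(1,\varepsilon|g|)$, we have $|g^\varepsilon|\le1/\varepsilon$ on $\mathbb C_+$ and $|g^\varepsilon-g|\le\varepsilon C^2$ on $S$. The same holds for $g_N$.

A bounded analytic function is the Poisson integral of its boundary values. Hence $\int g_N^\varepsilon f\to\int g^\varepsilon f$ whenever $f$ is a Poisson kernel. These kernels span a dense subspace of $L^1(\mathbb R)$, so the convergence holds for all $f\in L^1(\mathbb R)$. Thus
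$$\limsup_N\Big|\int_S(g_N-g)f\Big|\le2\varepsilon C^2\|f\|_1 .$$
Let $\varepsilon\to0$. ∎

## 4. Proof of the theorem

### Step 1. Compare with the half-infinite crystal

Let $h^{(\infty)}=h_l\oplus H_++\kappa(|\chi_l\rangle\langle\delta_1|+|\delta_1\rangle\langle\chi_l|)$. For $z\in\mathbb C_+$ put
$$u(x)=\langle\delta_x,(h^{(N)}-z)^{-1}\delta_1\rangle,\qquad v(x)=\langle\delta_x,(h^{(\infty)}-z)^{-1}\delta_1\rangle .$$
Here $u$ depends on $N$ and $v$ does not. Let $K=H_n-z-a|\delta_1\rangle\langle\delta_1|$, a complex symmetric $n\times n$ matrix. On the sites $1,\dots,n$,
$$Ku=\delta_1+b\,u(n)\,\delta_n,\qquad Kv=\delta_1+\beta\,v(n)\,\delta_n. \tag{1}$$

Indeed, the component $\psi$ of $(h^{(N)}-z)^{-1}\delta_1$ in the right reservoir solves $(h_r-z)\psi=-\kappa u(n)\chi_r$. It therefore contributes $\kappa\langle\chi_r,\psi\rangle\delta_n=-b\,u(n)\delta_n$ to the equation in the sample. Likewise the left reservoir contributes $-a\,u(1)\delta_1$. For $v$, the right reservoir is the part of the crystal beyond $n$. By periodicity this is a copy of $H_+$ attached with strength $\kappa_S$, so $\beta$ replaces $b$.

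The same elimination applies with any source in the sample. It shows that the sample block of $(h^{(N)}-z)^{-1}$ is the inverse of $K-b|\delta_n\rangle\langle\delta_n|$, and is therefore symmetric. In particular, the matrix element in the definition of $T_N$ is $u(n)$.

Since $v^{\mathsf T}Ku=u^{\mathsf T}Kv$, equations (1) give the resolvent identity
$$u(1)-v(1)=(b-\beta)\,u(n)\,v(n). \tag{2}$$
Now $|u(n)|\le1/\operatorname{Im}z$, and $v(n)\to0$ because $v\in\ell^2$. So the Herglotz functions $u(1)$ converge to $v(1)$ pointwise on $\mathbb C_+$ as $N\to\infty$.

### Step 2. The reflection amplitudes converge weakly

Equations (1) and (2) pass to boundary values. On $\Sigma$ define
$$r_N=1+2i(\operatorname{Im}a)\,u(1),\qquad r=1+2i(\operatorname{Im}a)\,v(1),\qquad t=1-|r|^2 .$$
Taking the imaginary part of $\langle u,Ku\rangle$ in (1) gives
$$\operatorname{Im}u(1)-\operatorname{Im}a\,|u(1)|^2=\operatorname{Im}b\,|u(n)|^2 .$$
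Multiply by $4\operatorname{Im}a$, and do the same for $v$. This yields
$$1-|r_N|^2=4\operatorname{Im}a\operatorname{Im}b\,|u(n)|^2=T_N,\qquad t=4\operatorname{Im}a\operatorname{Im}\beta\,|v(n)|^2. \tag{3}$$

In particular $|r_N|,|r|\le1$, so $|u(1)|,|v(1)|\le1/\operatorname{Im}a$. By the Lemma, $r_N\rightharpoonup r$ on each set $\Sigma\cap\{1/k\le\operatorname{Im}a\le k\}$. These sets increase to $\Sigma$ and $|r_N-r|\le2$, so $r_N\rightharpoonup r$ on $\Sigma$.

### Step 3. Expand the square

By Step 2,
$$T_N+|r_N-r|^2=1+|r|^2-2\operatorname{Re}(\bar r\,r_N)\ \rightharpoonup\ 1-|r|^2=t\quad\text{on }\Sigma. \tag{4}$$

On $\Sigma\setminus\sigma$ we have $\operatorname{Im}\beta=0$ by (P), so $t=0$ by (3). Both terms on the left of (4) are nonnegative. Testing against $|f|$ shows that $T_N\rightharpoonup0$ there.

On $\Sigma\cap\sigma$ we have $\operatorname{Im}\beta>0$, and (2) and (3) give
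$$|r_N-r|^2=4(\operatorname{Im}a)^2\,|b-\beta|^2\,|u(n)|^2|v(n)|^2=q(b,\beta)\,t\,T_N. \tag{5}$$
Thus (4) says that $\big(1+t\,q(b,\beta)\big)T_N\rightharpoonup t$. The factor in parentheses is at least $1$ and does not depend on $N$, so
$$T_N\rightharpoonup\frac{t}{1+t\,q(b,\beta)}\quad\text{on }\Sigma\cap\sigma. \tag{6}$$

It remains to evaluate $t$. For $z\in\mathbb C_+$, eliminating only the left reservoir gives $(H_+-z)v=(1+a\,v(1))\delta_1$. Hence
$$v(1)=m_r\,\big(1+a\,v(1)\big). \tag{7}$$
On $\Sigma\cap\sigma$, (P) turns this into $v(1)=1/(\bar\alpha-a)$, so $r=(\bar\alpha-\bar a)/(\bar\alpha-a)$. Since $|\bar\alpha-a|^2=|\alpha-a|^2+4\operatorname{Im}a\operatorname{Im}\alpha$, we get
$$1/t=1+q(a,\alpha).$$
The limit in (6) is therefore $T_\infty$. Outside $\Sigma$ both $T_N$ and $T_\infty$ vanish. This proves the theorem. ∎

## 5. Consequences

**The Thouless formula.** The conclusions about currents follow as in [1]. If $h^{(N)}$ has no singular continuous spectrum, the steady charge, energy and entropy currents are $\frac1{2\pi}\int T_Nf\,dE$; see [10]. Here $f$ is the difference of the reservoirs' Fermi–Dirac functions times a polynomial of degree at most one, so $f\in L^1$. By the theorem, these currents converge to $\frac1{2\pi}\int_\sigma T_\infty f\,dE$.

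We have $0\le T_\infty\le\mathbf 1_\sigma$. The upper bound is attained when the reservoirs continue the crystal, since then $a=\alpha$ and $b=\beta$. Consequently, for every $f\in L^1$ that is nonnegative on $\sigma$,
$$\max_{\text{reservoirs},\,\kappa}\ \lim_{N\to\infty}\frac1{2\pi}\int T_Nf\,dE=\frac1{2\pi}\int_\sigma f\,dE .$$
This is the variational characterization of the Thouless currents in [1, §2.1]. For $f=\mathbf 1_I/|I|$, the right side is the Thouless conductance $|\sigma\cap I|/(2\pi|I|)$.

**Non-periodic samples.** Let $H_+$ now be any bounded half-line Jacobi matrix, with $m$-function $m_r$. Let $T^{[n]}$ be the transmittance of its first $n$ sites. Let $\beta_n$ be $J_n^2$ times the $m$-function of its restriction to $\{x>n\}$, and put $S=\Sigma\cap\{\operatorname{Im}m_r>0\}$.

**Proposition.** *As $n\to\infty$, $T^{[n]}\rightharpoonup0$ on $\mathbb R\setminus S$. On $S$,*
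$$\big(1+t\,q(b,\beta_n)\big)\,T^{[n]}\rightharpoonup t,\qquad\text{where}\quad t=\frac{4\operatorname{Im}a\,\operatorname{Im}m_r}{|1-am_r|^2}.$$

*Proof.* Replace $\beta$ by $\beta_n$ in Section 4. Since $|\beta_n(z)|\le\sup_xJ_x^2/\operatorname{Im}z$, Steps 1 and 2 and the limit (4) are unchanged. Equation (7) gives $r=(1-\bar am_r)/(1-am_r)$, and hence the stated value of $t$ on $\Sigma$. On $\Sigma\setminus S$ we have $t=0$, so (4) gives the first claim. On $S$ we have $t>0$, so $\operatorname{Im}\beta_n>0$ by (3). Then (4) and (5) give the second claim. ∎

The first claim recovers one implication of the main theorem of [2]: the conductance of an interval free of absolutely continuous spectrum tends to zero.

## Appendix. Proof of (P)

Let $A$, $B$, $C$ be the $(1,1)$, $(L,L)$, $(1,L)$ entries of the symmetric matrix $(H_L-z)^{-1}$. They are real rational functions of $z$, and $A$ and $B$ do not vanish on $\mathbb C_+$.

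As in (1), the vector $y=(H_+-z)^{-1}\delta_1$ satisfies $(H_L-z)y=\delta_1+\beta y(L)\delta_L$ on the first cell. Hence $m_r=A+C\beta y(L)$ and $y(L)=C+B\beta y(L)$. Eliminating $y(L)$, and arguing in the same way for $H_-$, we get
$$(m_r-A)(1-B\beta)=C^2\beta,\qquad (m_l-B)(1-A\alpha)=C^2\alpha .$$
So $m_r$ and $1/\alpha$ both solve the quadratic equation
$$(\zeta-A)(1-\kappa_S^2B\zeta)=\kappa_S^2C^2\zeta .$$
For $z\in\mathbb C_+$ they lie in opposite half-planes. They are therefore its two roots, and its discriminant is not identically zero.

Discard the finitely many real $E$ at which $A$, $B$ or $C$ has a pole, or at which $A$, $B$ or the discriminant vanishes. Near any other $E$, the two roots extend analytically and remain distinct and nonzero. By the elimination used for (7), the diagonal Green functions of $H$ are
$$G(1,1)=\frac{m_r}{1-\alpha m_r},\qquad G(0,0)=\frac{m_l}{1-\alpha m_r}.$$
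Since $\alpha m_r\ne1$, these also extend analytically near $E$. There are two cases.

- If the discriminant is positive at $E$, then $m_r$, $\alpha$ and both Green functions are real on an interval around $E$. The spectral measures of $\delta_0$ and $\delta_1$ vanish there by Stieltjes inversion. This pair is cyclic for $H$, so $E\notin\sigma$.
- If the discriminant is negative at $E$, the roots are non-real and conjugate. Thus $\operatorname{Im}m_r>0$ and $1/m_r=\bar\alpha$. Then $G(1,1)=1/(\bar\alpha-\alpha)$ is not real, so $E\in\sigma$.

This proves (P). ∎
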